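\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sx}{S_{X^{*}}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{The optimal variation of monotone sequences in Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deville and Madiedo extended the convergence of bounded monotone sequences to Banach spaces with the Radon-Nikodym property. We find the optimal quantitative form of their theorem. On a given closed subspace of dimension at least two, the sequences can also be forced to have finite $\psi$-variation if and only if the subspace is finite dimensional and $\int_0^1\psi(r)r^{-3}\,dr<\infty$.
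\end{abstract}

\maketitle

\section{Introduction.}

A bounded monotone sequence of real numbers does more than converge: it has finite variation. Deville and Madiedo showed that convergence survives in every Banach space with the Radon-Nikodym property, provided the direction of monotonicity may depend slightly on the point. We determine here how much of the finite variation survives.

All spaces are real. A Banach space $X$ has the Radon-Nikodym property when each non empty closed bounded convex subset of $X$ has non empty open slices of arbitrarily small diameter. We write $\Sx$ for the dual unit sphere and $B(f,r)$ for an open ball.

\begin{defn}
Let $t$ be a map from a subset of $X$ to $X^*$. A finite or infinite sequence $(x_n)$ in this subset is a \emph{$t$-sequence} if $\langle t(x_n),x_{n+1}-x_n\rangle\le0$ for all $n$.
\end{defn}

Our starting point is the main result of \cite{DM}.

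\begin{thm}[Deville and Madiedo]\label{old}
Let $X$ have the Radon-Nikodym property, $f\in\Sx$ and $0<\varepsilon<1$. For a suitable map $t:X\to\Sx\cap B(f,\varepsilon)$, every $t$-sequence along which $f-\varepsilon\|\cdot\|$ is bounded below converges.
\end{thm}

A \emph{gauge} is a non decreasing function $\psi:[0,\infty)\to[0,\infty)$ which vanishes exactly at $0$. The \emph{$\psi$-variation} of a sequence is
$$
\Var_\psi(x_n)=\sup_{n_0<\dots<n_k}\ \sum_{i=1}^k\psi\bigl(\|x_{n_i}-x_{n_{i-1}}\|\bigr).
$$
For $\psi(r)=r^p$ we speak of $p$-variation. The \emph{number of $\delta$-fluctuations} $N_\delta(x_n)$ is the supremum of the integers $k$ for which there are indices $m_1<n_1\le m_2<\dots\le m_k<n_k$ with $\|x_{n_i}-x_{m_i}\|\ge\delta$ for all $i$. We have $\psi(\delta)N_\delta\le\Var_\psi$, and a sequence converges if and only if $N_\delta<\infty$ for every $\delta>0$. The relevant condition on the gauge is
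\begin{equation}\label{test}
\int_0^1\frac{\psi(r)}{r^3}\,dr<\infty .
\end{equation}
For any $c>0$, it is equivalent to $\sum_{k\ge0}4^k\psi(c2^{-k})<\infty$.

\begin{thm}\label{main}
Let $X$ have the Radon-Nikodym property, $f\in\Sx$ and $0<\varepsilon<1$. Let $F$ be a finite dimensional subspace of $X$ and $\psi$ a gauge satisfying \eqref{test}. There is a map $t:X\to\Sx\cap B(f,\varepsilon)$ such that:
\begin{itemize}
\item[(i)] every $t$-sequence along which $f-\varepsilon\|\cdot\|$ is bounded below converges;
\item[(ii)] for each $m$ there is $C_m<\infty$ such that $\Var_\psi(x_n)\le C_m$ for every $t$-sequence in $F$ with $\|x_0\|\le m$ and $\inf_n\bigl(f(x_n)-\varepsilon\|x_n\|\bigr)\ge-m$.
\end{itemize}
\end{thm}

Neither the assumption on $F$ nor the one on $\psi$ can be relaxed. This remains so if we work locally, allow arbitrary functionals, and only ask for a non uniform bound on fluctuations.

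\begin{thm}\label{sharp}
Let $F$ be a Banach space of dimension at least two, $U$ a non empty open subset of $F$, $t:U\to F^*$ any map and $\psi$ a gauge. Assume that $\sup_{\delta>0}\psi(\delta)N_\delta(x_n)<\infty$ for every convergent $t$-sequence. Then $F$ is finite dimensional and $\psi$ satisfies \eqref{test}.
\end{thm}

Here is a concrete consequence, which applies in particular to the plane.

\begin{cor}
Let $2\le\dim X<\infty$. In Theorem \ref{old}, one can choose $t$ so that all the sequences considered have finite $p$-variation for every $p>2$ and satisfy
$$
N_\delta=O\bigl(\delta^{-2}\log(1/\delta)\,(\log\log(1/\delta))^2\bigr)\qquad(\delta\to0).
$$
On the other hand, every map $t:X\to X^*$ has a convergent $t$-sequence for which $N_\delta$ is not $O(\delta^{-2}\log(1/\delta))$. This sequence has infinite $2$-variation.
\end{cor}

\begin{proof}
Use Theorems \ref{main} and \ref{sharp} with $F=X$ and with bounded gauges equal near $0$ to $r^2/\bigl(\log(1/r)(\log\log(1/r))^2\bigr)$ and $r^2/\log(1/r)$ respectively.
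\end{proof}

\begin{rem}\rm
The map $t$ is a tactic, that is, a strategy without memory, in a game where one player chooses points and the other chooses half spaces. The game is due to Mal\'y and Zelen\'y \cite{MZ}. Deville and Matheron \cite{DeMa} related it to the Radon-Nikodym property, and Proch\'azka \cite{AP} constructed winning tactics on closed bounded convex sets. Proch\'azka also characterized superreflexivity through the length of plays whose consecutive points are far apart. Such bounds do not control $N_\delta$, since a distance $\delta$ may be covered in many short steps. We are not aware of an earlier estimate of $N_\delta$ or of $\Var_\psi$ for these tactics.
\end{rem}

\begin{rem}\rm
The threshold $p>2$ is that of L\'epingle's inequality for martingales \cite{L}, although our bounds hold for every sequence and not only almost surely. Theorem \ref{old} is used in the proof of Theorem \ref{main}, but only to define $t$ outside $F$. The case $F=X$ does not depend on it.
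\end{rem}

In section 2 we build a local tactic from a family of moving hyperplanes which the sequences cannot overtake. We make it global in section 3 and prove Theorem \ref{main} in section 4. Sections 5 and 6 contain lower bounds in the plane and in high dimension, from which Theorem \ref{sharp} is deduced in section 7.

\section{Moving walls.}

In sections 2 to 4, the gauge $\psi$ satisfies \eqref{test}. The Euclidean norm is denoted $|\cdot|$.

The first lemma says that a martingale of small variance spends little time on fast moving points. The supermartingale in its proof is taken from \cite{BT}.

\begin{lem}\label{mart}
Let $(Z_n)_{0\le n\le N}$ be a real martingale on a finite probability space, let $\Delta,A>0$, and let $\mathcal W$ be a finite set of pairs $(c,v)$ of real numbers with $v\ne0$. Let $L$ be the number of $n\in\{1,\dots,N\}$ such that $Z_n=c+vn\Delta$ for some $(c,v)\in\mathcal W$. Then
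$$
\Delta\,\E L\le\frac2A\,\E(Z_N-Z_0)^2+\sum_{(c,v)\in\mathcal W}\Bigl(\Delta+\frac{2A}{v^2}\Bigr).
$$
\end{lem}

\begin{proof}
Put $d_j=Z_j-Z_{j-1}$ and $Q_n=\sum_{j\le n}\bigl(d_j^2+\E(d_j^2\mid\mathcal F_{j-1})\bigr)$, so that $\E Q_N=2\E(Z_N-Z_0)^2$. Call $n\ge1$ \emph{calm} if $Q_n-Q_j\le A(n-j)\Delta$ for all $j<n$. The running minimum of $Q_n-An\Delta$ decreases only at calm times, and then by at most $A\Delta$. Hence at most $Q_N/(A\Delta)$ times are not calm. This gives the first term.

Fix $(c,v)\in\mathcal W$ and put $\lambda=v/A$. Since $e^{x-x^2/2}\le1+x+x^2/2$ on $\R$, the process $M_n=\exp(\lambda Z_n-\lambda^2Q_n/2)$ is a supermartingale. Let $\nu$ be the first $n\ge1$ such that $Z_n=c+vn\Delta$. If this equality holds again at a calm time $\nu+j$, then $M_{\nu+j}/M_\nu\ge\exp(v^2j\Delta/(2A))$. For a given $j$, this has probability at most $\exp(-v^2j\Delta/(2A))$. So the expected number of calm times at which the equality holds is at most $1+2A/(v^2\Delta)$.
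\end{proof}

We now treat a model in which half spaces are replaced by regions below paraboloids.

\begin{prop}\label{local}
Let $d\ge1$, $\kappa>0$ and $R\ge1$. There are a constant $C$, a set $D$ with
$$\R^d\times(-\infty,1]\subset D\subset\R^d\times(-\infty,2],$$
and a map $\sigma$ from $D^+=\{(z,s)\in D;\,s>0\}$ to $\R^d$ with $|\sigma|\le3\sqrt\kappa$, such that the following holds. Say that there is a \emph{step} from $(z,s)\in D^+$ to $(z',s')$ if
\begin{equation}\label{step}
s'\le s+\sigma(z,s)\cdot(z'-z)-2\kappa|z'-z|^2 .
\end{equation}
Then every step ends in $D$, and $\Var_\psi(z_n)\le C$ for every sequence $(z_n,s_n)$ in $D^+$ which proceeds by steps and satisfies $|z_n|\le R$.
\end{prop}

\begin{proof}
\textbf{The walls.} For $k\ge0$, put
$$
\rho_k=2^{-k}R,\qquad\theta_k=\eta\,\psi(4\sqrt d\,\rho_k),\qquad v_k=\rho_k/\theta_k,
$$
and let $A=2/\kappa$. By \eqref{test}, we can fix $\eta>0$ so that $\sum_k\theta_k/\rho_k^2$ is at most $R^{-2}$ and at most $1/(72dA)$. In particular $v_k\ge R\ge\rho_k$. We first fix an integer $K$ and set
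$$
\mathcal W=\{(c,\pm v_k);\ 0\le k\le K,\ c\in\rho_k\Z,\ |c|\le4v_k\}.
$$
Each $k$ contributes at most $18v_k/\rho_k$ pairs, so $\sum_{\mathcal W}2A/v^2\le1/(2d)$. Choose $N$ so large that, with $\Delta=2/N$,
\begin{equation}\label{small}
d\sum_{(c,v)\in\mathcal W}(\Delta+2A/v^2)\le1 .
\end{equation}
Let $W_n$ be the set of $z\in\R^d$ having a coordinate equal to $c+vn\Delta$ for some $(c,v)\in\mathcal W$.

\smallskip\noindent
\textbf{A chain of convex functions.} Let $u_N(z)=\kappa|z|^2$, and let $u_{n-1}$ be the largest convex minorant of $u_n+\Delta\mathbf 1_{\R^d\setminus W_n}$. Then
$$
u_n\le u_{n-1}\le u_n+\Delta,\qquad u_{n-1}=u_n\ \text{ on }W_n .
$$
We use the usual link between convex envelopes and martingales (see for instance \cite{BN}). Writing each envelope as an infimum over finite convex combinations, we get
$$
u_0(z)=\inf\E\bigl(\kappa|Z_N|^2+\Delta\,\#\{1\le n\le N;\ Z_n\notin W_n\}\bigr),
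$$
where $(Z_n)$ runs over the martingales on finite probability spaces with $Z_0=z$. Now $\E|Z_N|^2=|z|^2+\E|Z_N-z|^2$. Applying Lemma \ref{mart} to each coordinate and using \eqref{small}, we obtain
$$
\kappa|z|^2+1\le u_0(z)\le\kappa|z|^2+2 .
$$

Write $H=s+\kappa|z|^2$ and let $D_K=\{(z,s);\,H\le u_0(z)\}$. A point of $D_K$ with $s>0$ has a unique \emph{index} $n\in\{1,\dots,N\}$ such that $u_n(z)<H\le u_{n-1}(z)$, and then $z\notin W_n$. Choose a subgradient $g$ of $u_{n-1}$ at $z$ and put $\sigma_K(z,s)=g-2\kappa z$. The bounds on $u_{n-1}$ give $\sigma_K(z,s)\cdot y\le\kappa|y|^2+2$ for all $y$, so $|\sigma_K|^2\le8\kappa$.

Define a \emph{$K$-step} by \eqref{step}, with $\sigma_K$ instead of $\sigma$ and $\kappa$ instead of $2\kappa$. This condition reads $H'\le H+g\cdot(z'-z)$. It implies $H'\le u_{n-1}(z')$. So a $K$-step ends in $D_K$, and if $s'>0$, its end has index $n'\ge n$.

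\smallskip\noindent
\textbf{Walls cannot be overtaken.} Consider a $K$-step with $s'>0$, and let $(z_\lambda,H_\lambda)$, $0\le\lambda\le1$, be the segment from $(z,H)$ to $(z',H')$. Since $u_N(z_\lambda)<H_\lambda\le u_{n-1}(z_\lambda)$, each of its points has an index $n(\lambda)\ge n$. For $l\ge n$, the set
$$\{\lambda;\,n(\lambda)\le l\}=\{\lambda;\,H_\lambda>u_l(z_\lambda)\}$$
is an interval which contains $0$ and is open in $[0,1]$. Thus $n(\lambda)$ is non decreasing and right continuous.

Let $(c,v)\in\mathcal W$ with $v>0$, and denote coordinates by superscripts. The function $\lambda\mapsto z^i_\lambda-c-vn(\lambda)\Delta$ is right continuous, has finitely many jumps, all downwards, and never vanishes. If it is negative at $0$, it is therefore negative at $1$. In the same way, positivity is preserved when $v<0$.

Suppose now that a succession of $K$-steps within $\{s>0\}$ leads from $(z,s)$, of index $n$, to $(z',s')$, of index $n'$, and that $|z|,|z'|\le R$. For $k\le K$ there is $(c,v_k)\in\mathcal W$ with $z^i<c+v_kn\Delta\le z^i+\rho_k$, and there is a similar pair $(c,-v_k)$ on the other side. Hence
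$$
\|z'-z\|_\infty\le\rho_k+v_k(n'-n)\Delta .
$$
If $z'\ne z$, take $k\ge0$ with $2\rho_k\le\|z'-z\|_\infty<4\rho_k$. Provided $K\ge k$, we get
\begin{equation}\label{clock}
\eta\,\psi(|z'-z|)\le\theta_k\le(n'-n)\Delta .
\end{equation}

\smallskip\noindent
\textbf{Passing to the limit.} Fix a free ultrafilter on $\N$, and let ``most $K$'' refer to it. Let $D$ be the set of points which belong to $D_K$ for most $K$, and let $\sigma$ be the limit of $\sigma_K$ on $D^+$. A step is a $K$-step for most $K$: this is clear if $z'=z$, and otherwise there is a margin $\kappa|z'-z|^2>0$. So steps end in $D$. Given a finite sequence as in the statement, we can choose $K$ so that all its steps are $K$-steps and \eqref{clock} applies to all pairs of its terms. Summing \eqref{clock} along any subsequence gives $\Var_\psi(z_n)\le2/\eta$.
\end{proof}

\section{Tactics in finite dimension.}

We write the points of $\R^d\times\R$ as $p=(z_p,h_p)$. Given a map $\tau$ with values in $\R^d$, we denote by $\ell_p$ the affine function
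$$
\ell_p(z)=h_p+\tau(p)\cdot(z-z_p).
$$
The next result contains the case $F=X$ of Theorem \ref{main}, with some room to spare.

\begin{prop}\label{global}
Let $0<a\le1$. There are maps $\tau:\R^d\times\R\to\R^d$ and $j:\R^d\times\R\to\Z$, with $|\tau|\le a$, and numbers $\kappa_i>0$, $i\in\Z$, with the following properties. Write $p\to q$ if
$$
h_q\le\ell_p(z_q)+\kappa_{j(p)}\min\{|z_q-z_p|^2,1\}.
$$
\begin{itemize}
\item[(a)] Each level set of $j$ is bounded, and $h_p-a|z_p|-3\le j(p)\le h_p$.
\item[(b)] If $p\to q$, then $j(q)\le j(p)$.
\item[(c)] For each $m$, the quantity $\Var_\psi(z_{p_n})$ is bounded over all sequences $p_0\to p_1\to\cdots$ such that $|j(p_n)|\le m$ for all $n$.
\end{itemize}
\end{prop}

\begin{proof}
Choose a strictly decreasing family $(a_i)_{i\in\Z}$ in $(0,a/2)$, and put
$$\varphi_i(z)=a_i\sqrt{1+|z|^2}+i,\qquad R_i=2/(a_{i-1}-a_i).$$
As $\varphi_i$ has a positive definite Hessian, there is $c_i\in(0,1)$ such that
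$$
\varphi_i(z+y)-\varphi_i(z)-\nabla\varphi_i(z)\cdot y\ge c_i\min\{|y|^2,|y|\}\qquad(|z|\le R_i,\ y\in\R^d).
$$
Choose $\kappa_i>0$ with $6\sqrt{\kappa_i}\le\min\{a,c_i\}$. Then $3\kappa_i|y|^2\le c_i\min\{|y|^2,|y|\}$ for $|y|\le6/c_i$. Let $D_i$ and $\sigma_i$ be given by Proposition \ref{local} for $\kappa_i$ and $R_i$.

For $p=(z,h)$, let $j(p)$ be the least $i$ such that $(z,h-\varphi_i(z))\in D_i$. For this $i$, put $s=h-\varphi_i(z)$. Since $h-\varphi_{i-1}(z)>1$, we have
$$
(a_{i-1}-a_i)\sqrt{1+|z|^2}<s\le2 .
$$
Thus $(z,s)\in D_i^+$ and $|z|\le R_i$, and (a) follows. We define $\tau(p)=\nabla\varphi_i(z)+\sigma_i(z,s)$.

Assume that $p\to q$, and put $y=z_q-z$ and $s'=h_q-\varphi_i(z_q)$. Then
$$
s'\le s+\sigma_i(z,s)\cdot y+\kappa_i\min\{|y|^2,1\}-c_i\min\{|y|^2,|y|\}.
$$
If $|y|\le6/c_i$, there is a step from $(z,s)$ to $(z_q,s')$. Otherwise $s'\le3-c_i|y|/2<0$. In both cases $(z_q,s')\in D_i$, which proves (b). If $j(q)=i$, then $s'>0$ and we are in the first case.

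A sequence as in (c) therefore stays in a fixed bounded set and splits into at most $2m+1$ blocks, to each of which Proposition \ref{local} applies. At most $2m$ increments of a subsequence join two different blocks. This proves (c).
\end{proof}

To go beyond finite dimension, we shall need to compare any two points.

\begin{lem}\label{order}
There is a total order $\preceq$ on $\R^d\times\R$ such that $j$ is non decreasing, $p\to q$ implies $q\preceq p$, and $(z_{p_n})$ converges whenever $(p_n)$ is non increasing and $j(p_n)$ is constant.
\end{lem}

\begin{proof}
We compare points first by the value of $j$. It remains to order a level set $P$ of $j$. For $p\in P$, let $S(p)<\infty$ be the supremum of $\Var_\psi(z_{p_n})$ over the sequences $p=p_0\to p_1\to\cdots$ in $P$. If $q$ occurs in such a sequence, we say that $q$ is reached from $p$, and we have
\begin{equation}\label{S}
S(p)\ge S(q)+\psi(|z_p-z_q|).
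\end{equation}
For a rational number $r$ and a rational open ball $B\subset\R^d$, let $D(r,B)$ be the set of points reached from some $p\in P$ with $S(p)<r$ and $z_p\in B$. Enumerate these sets. The \emph{code} of $p$ is the sequence whose $k$-th term is $0$ if $p$ belongs to the $k$-th set, and $1$ otherwise. We compare codes lexicographically. If $p\to q$ in $P$, the code of $q$ is at most that of $p$.

Assume that the codes of a sequence $(p_n)$ in $P$ are non increasing. Then each coordinate of the codes is eventually constant. Let $S_*=\liminf S(p_n)$, and take a subsequence along which $S(p_n)$ tends to $S_*$ and $z_{p_n}$ tends to some $z_*$. Given $\delta>0$, choose $B\ni z_*$ of diameter less than $\delta$, and $r$ with $S_*<r<S_*+\psi(\delta)$. Then $p_n\in D(r,B)$ for infinitely many $n$, hence for all large $n$. Since also $S(p_n)>r-\psi(\delta)$ for large $n$, \eqref{S} gives $|z_{p_n}-z_*|<2\delta$. So $(z_{p_n})$ converges.

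Applying this to an alternating sequence, we see that points with the same code have the same $z$. We order such points by $h$.
\end{proof}

\section{Proof of Theorem \ref{main}.}

We need a version of Theorem \ref{old} for a bounded slice. It is implicit in \cite{DM}, and we deduce it from the statement by a projective change of variables.

\begin{lem}\label{slice}
Let $X$ have the Radon-Nikodym property, let $C\subset X$ be convex, and let $g\in X^*$ and $c\in\R$ be such that $S=C\cap\{g<c\}$ is bounded. For $0<\eta<1$, there is $t:S\to B(g,\eta)$ such that every $t$-sequence converges, and such that $x\in S$, $y\in C$ and $\langle t(x),y-x\rangle\le0$ imply $y\in S$.
\end{lem}

\begin{proof}
Let $M\ge1$ bound both $\|x\|$ and $c-g(x)$ on $S$. The space $X\times\R$, with the maximum norm, has the Radon-Nikodym property. Apply Theorem \ref{old} to it, with $\tilde f(x,\lambda)=\lambda$ and $\tilde\varepsilon=\eta/(2M)$, to get a map $\tilde t$. Put $\Phi(x)=(x,1)/(c-g(x))$. Then $\tilde f-\tilde\varepsilon\|\cdot\|\ge0$ on $\Phi(S)$.

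Fix $x\in S$. The affine function $\alpha(y)=\langle\tilde t(\Phi(x)),(y,1)\rangle$ is at least $1/2$ for $\|y\|\le M$, and its linear part $e$ satisfies $\|e\|<\tilde\varepsilon$. Put $\mu=\alpha(x)/(c-g(x))\ge1/(2M)$ and $t(x)=g+e/\mu\in B(g,\eta)$. Then
$$
\langle t(x),y-x\rangle=g(y)-c+\alpha(y)/\mu .
$$
This is positive when $y\in\overline S$ and $g(y)=c$. Every segment from $x$ to a point of $C\setminus S$ contains such a $y$, which proves the last assertion. For $y\in S$, the displayed quantity has the sign of $\langle\tilde t(\Phi(x)),\Phi(y)-\Phi(x)\rangle$. So if $(x_n)$ is a $t$-sequence, $(\Phi(x_n))$ converges. Its last coordinate is at least $1/M$, hence $(x_n)$ converges.
\end{proof}

Let $X,f,\varepsilon,F$ be as in Theorem \ref{main}. We may assume $F\ne\{0\}$, and we identify $F$ with $\R^d$ in such a way that $\|z\|\le|z|$. Let $\pi$ be a bounded projection of $X$ onto $F$, put $\lambda(x)=\|x-\pi x\|$, and choose $a\in(0,1]$ such that
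\begin{equation}\label{a}
a|\pi x|+a\lambda(x)\le\tfrac\varepsilon4\|x\|\qquad(x\in X).
\end{equation}
We apply section 3 with this $a$.

Let $\Gamma_k=8^{-k}\Z^{d+1}$ and $\Gamma=\bigcup_{k\ge0}\Gamma_k$. For $p\in\Gamma$, let $k(p)$ be the least $k\ge0$ with $p\in\Gamma_k$. Only finitely many $p\in\Gamma$ have given values of $j(p)$ and $k(p)$. Choose a strictly decreasing family $(\alpha_i)_{i\in\Z}$ in $(0,a)$ and put $\eta_i=(\alpha_{i-1}-\alpha_i)/2$. For $p\in\Gamma$, define
$$
a_p=\alpha_{j(p)}+2^{-k(p)}\eta_{j(p)}<a,\qquad O_p=\{x\in X;\ f(x)<\ell_p(\pi x)+a_p\lambda(x)\}.
$$
The complement of $O_p$ is convex, hence so is $C_p=X\setminus\bigcup_{q\in\Gamma,\,q\prec p}O_q$. The sets $O_p$ allow us to attach a point of $\Gamma$ to each point outside $F$.

\begin{lem}\label{labels}
\begin{itemize}
\item[(a)] If $x\notin F$, the set $\{p\in\Gamma;\,x\in O_p\}$ has a least element $p(x)$, and $j(p(x))\ge f(x)-\varepsilon\|x\|-3$.
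\item[(b)] If $x\notin F$, $p\in\R^d\times\R$ and $f(x)\le\ell_p(\pi x)$, then $p(x)\prec p$.
\item[(c)] If $x_n\notin F$, $j(p(x_n))$ is constant and $k(p(x_n))$ tends to $\infty$, then $\|x_n-z_{p(x_n)}\|$ tends to $0$.
\item[(d)] For $p\in\Gamma$, the set $C_p\cap O_p$ is bounded.
\end{itemize}
\end{lem}

\begin{proof}
Put $L=2\sqrt d+1$. For each $(y,h)\in\R^d\times\R$, each $k$ and each sign, we can choose $q=q_k^\pm(y,h)\in\Gamma_k$ with
$$
\pm(h_q-h)>|z_q-y|,\qquad|h_q-h|+|z_q-y|\le L8^{-k}.
$$
Since $|\tau|\le1$, we have $0<\pm(\ell_q(y)-h)\le L8^{-k}$. Moreover, if $h\le\ell_p(y)$, then $q_k^-(y,h)$ lies strictly below the graph of $\ell_p$, so $q_k^-(y,h)\prec p$. Below we write $y=\pi x$ and $\lambda=\lambda(x)$.

Under the assumptions of (b), let $q=q_k^-(y,\ell_p(y))\prec p$. Since $a_q\lambda\ge\alpha_{j(p)}\lambda>0$, we have $x\in O_q$ for large $k$. So (b) will follow from (a). Taking $p=(y,f(x))$, we also see that the set in (a) is non empty.

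Now let $x\in O_p\setminus F$, $i=j(p)$ and $k=k(p)$. As $p\to(y,f(x)-a\lambda)$, Proposition \ref{global} and \eqref{a} give $i\ge f(x)-\varepsilon\|x\|-3$. Suppose that
\begin{equation}\label{far}
k\ge1\quad\text{and}\quad\eta_i\lambda\ge8L\,4^{-k}.
\end{equation}
The point $q=q^-_{k-1}(y,\ell_p(y))$ satisfies $q\prec p$ and $k(q)<k$. Whether $j(q)=i$ or $j(q)<i$, we have $a_q\ge a_p+2^{-k}\eta_i$, and \eqref{far} gives $x\in O_q$. Consider the points of the set in (a) at which $j$ takes its least value. By iteration, each of them is $\succeq$ one for which \eqref{far} fails, and there are only finitely many of the latter. This proves (a).

Let $p=p(x)$. Then \eqref{far} fails, so $\lambda(x_n)$ tends to $0$ in (c). Put $q=q^+_k(y,\ell_p(y))$. Since $\ell_q(y)>\ell_p(y)$, we have $q\ne p$. If $p\to q$, then $q\prec p$, $a_q\ge a_p$ and $x\in O_q$, which is impossible. Therefore
$$
\kappa_i\min\{|z_q-z_p|^2,1\}<h_q-\ell_p(z_q)\le L8^{-k}.
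$$
Together with $|z_q-y|\le L8^{-k}$, this proves (c).

Finally, let $x\in C_p\cap O_p$ and $i=j(p)$. The interval of those $h$ such that $f(x)-\alpha_{i-1}\lambda<h\le\ell_p(y)$ has length greater than $\eta_i\lambda$. For such an $h$ and large $k$, the point $q=q_k^-(y,h)\prec p$ satisfies $f(x)<\ell_q(y)+\alpha_{i-1}\lambda$. As $x\notin O_q$, we must have $j(q)=i$. So $(y,h)$ is in the closure of the bounded set $\{j=i\}$. This bounds both $y$ and $\lambda$, and proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $x\in F$, put $p(x)=(x,f(x))$ and define $t(x)$ by
$$\langle t(x),u\rangle=f(u)-\tau(p(x))\cdot\pi u .$$

For $p\in\Gamma$, the set $O_p$ is the union of the open half spaces
$$
\{x;\ f(x)<\ell_p(\pi x)+a_p\langle e,x-\pi x\rangle\},\qquad e\in\Sx .
$$
By \eqref{a}, each has the form $\{g<c\}$ with $\|g-f\|\le\varepsilon/4$. Index them by ordinals, as $H_{p,\xi}$, and put
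$$
C_{p,\xi}=C_p\setminus\bigcup_{\xi'<\xi}H_{p,\xi'},\qquad S_{p,\xi}=C_{p,\xi}\cap H_{p,\xi}.
$$
By Lemma \ref{labels}(d), $S_{p,\xi}$ is a bounded slice of the convex set $C_{p,\xi}$. Let $t_{p,\xi}$ be given by Lemma \ref{slice} with $\eta=\varepsilon/4$. Each $x\notin F$ belongs to $S_{p(x),\xi(x)}$ for a unique $\xi(x)$, and we put $t(x)=t_{p(x),\xi(x)}(x)$.

We have $\|t(x)-f\|<\varepsilon/2$ on $X$. So $t/\|t\|$ takes its values in $\Sx\cap B(f,\varepsilon)$, and it is enough to prove (i) and (ii) for $t$.

Assume that $\langle t(x),x'-x\rangle\le0$. We claim that $p(x')\preceq p(x)$.
\begin{itemize}
\item[-] Let $x\in F$, so that $f(x')\le\ell_{p(x)}(\pi x')$. If $x'\in F$, then $p(x)\to p(x')$. If $x'\notin F$, then $p(x')\prec p(x)$ by Lemma \ref{labels}(b).
\item[-] Let $x\notin F$, $p=p(x)$ and $\xi=\xi(x)$. By Lemma \ref{slice}, $x'\in S_{p,\xi}$ or $x'\notin C_{p,\xi}$. Thus $x'\in O_q$ for some $q\preceq p$. If $x'\in F$, then $q\to p(x')$. If $x'\notin F$, then $p(x')\preceq q$, and moreover $\xi(x')\le\xi$ when $p(x')=p$.
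\end{itemize}

Let $(x_n)$ be as in (i). The sequence $p_n=p(x_n)$ is non increasing. The integers $j(p_n)$ are at least $f(x_n)-\varepsilon\|x_n\|-3$, so they are eventually constant. By Lemma \ref{order}, $(z_{p_n})$ converges.

If $(p_n)$ is not eventually constant, it takes each value finitely often. Then $k(p_n)$ tends to $\infty$ along the indices for which $x_n\notin F$, while $x_n=z_{p_n}$ for the other indices. By Lemma \ref{labels}(c), $(x_n)$ converges.

If $(p_n)$ is eventually constant, then from some time on $(x_n)$ cannot leave $F$. Either it is eventually in $F$, and then eventually constant, or it is eventually outside $F$. In the latter case the ordinals $\xi(x_n)$ are eventually non increasing, hence eventually constant, and Lemma \ref{slice} gives convergence. This proves (i).

For a sequence as in (ii), we have $p_0\to p_1\to\cdots$ and $-m-3\le j(p_n)\le m$. We conclude by Proposition \ref{global}(c).
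\end{proof}

\section{Lower bounds in the plane.}

In this section and the next one we work in the cylinder
$$
Q_m=\{(z,h)\in\R^m\times\R;\ |z|\le1,\ |h|\le20\},
$$
with an arbitrary map $\tau:Q_m\to\R^m$ such that $|\tau|\le1$. We call $z$ the abscissa of $x=(z,h)$, and define $\ell_x$ as in section 3. There is a \emph{move} from $x$ to $(z',h')\in Q_m$ if $h'\le\ell_x(z')$. A \emph{chain} is a finite sequence of points linked by moves. Its fluctuations are, by definition, those of its abscissas. One can always move vertically downwards.

\begin{prop}\label{plane}
Let $(M_k)_{k\ge0}$ be positive numbers. If all chains in $Q_1$ satisfy $N_{2^{-k}}\le M_k$ for all $k$, then $\sum_k4^k/M_k<\infty$.
\end{prop}

Put $\rho_k=2^{-k}$ and $b_k=4^k/M_k$. Fix $K\ge5$. From now on $k$ ranges over $\{5,\dots,K\}$, and we shall bound $S=\sum_kb_k$ by an absolute constant.

Let $\nu_k(x)$ be the largest number of $\rho_k$-fluctuations of a chain starting at $x$, and put
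$$
V=\sum_kb_k^2\rho_k^2\,\nu_k,\qquad\text{so that}\quad0\le V\le S .
$$
Along a chain, $\nu_k$ decreases by at least the number of $\rho_k$-fluctuations of this chain. In particular $\nu_k$ and $V$ are non decreasing in $h$.

Moves can be subdivided. Indeed, let $x''$ be an interior point of a non vertical move from $x$ to $x'$. There is a move from $x$ to $x''$, and a move from $x''$ to at least one of $x$ and $x'$. A move back to $x$ would give chains with arbitrarily many fluctuations, so there is a move to $x'$. We may thus assume that a chain visits any given abscissa between those of its ends.

We measure the growth of the sets $\{V\le s\}$ by means of parabolas. Let $\mathcal P$ be the set of quadratic polynomials $P$ with $P(z)\ge400z^2-1$ on $\R$, and let $\kappa_P\ge400$ be the leading coefficient of $P$. We say that $P$ \emph{covers} $s$ if $h\le P(z)$ whenever $V(z,h)\le s$.

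Put $s_*=V(0,0)$. From a point with $h\ge3$ one can move to $(1,1)$ and then to $(0,0)$, so $h<3$ on $\{V\le s_*\}$. Consequently, a point $x=(z,h)$ of this set which lies above some $P\in\mathcal P$ has $|z|<1/10$ and $|h|<3$. For such a point and $|w|\le1/2$, there is a move from $x$ to
$$x[w]=(z+w,\ell_x(z+w))\in Q_1 .$$

For $\sigma>0$, let $G(\sigma)$ be the least $g\ge0$ such that, whenever $P\in\mathcal P$ covers $s$ and $s+\sigma\le s_*$, the polynomial $P+\kappa_Pg$ covers $s+\sigma$.

\begin{lem}\label{G}
The function $G$ is non decreasing and subadditive. We have $G\le1/100$, $G(2S)\ge1/400$, and $G(\sigma)\le\sigma/b_k^2+\rho_k^2$ for all $k$ and $\sigma$.
\end{lem}

\begin{proof}
The first assertion follows from the definition, and $G\le1/100$ from the bound $h<3$. The polynomial $400z^2-1$ covers $s_*-2S<0$, and the point $(0,0)$ shows that $G(2S)\ge1/400$.

Suppose that $P$ covers $s$, that $x=(z,h)$ lies above $P$, and that $V(x)\le s+b_k^2\rho_k^2\le s_*$. Then $V(x[\pm\rho_k])\le s$. Averaging over the two signs gives $h\le P(z)+\kappa_P\rho_k^2$. So $G(b_k^2\rho_k^2)\le\rho_k^2$, and the last inequality follows by monotonicity and subadditivity.
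\end{proof}

In the next two lemmas, $\sigma>0$ and the integer $n\ge1$ satisfy
\begin{equation}\label{hyp}
G(\sigma)>0,\qquad G(\sigma/n)\le4G(\sigma)/n .
\end{equation}
We put $R=\sqrt{G(\sigma)}\le1/10$, $r=R/\sqrt n$ and $A=R^2/\sigma$. By the definition of $G$, there are $P\in\mathcal P$ covering some $s_0\le s_*-\sigma$ and a point $(z_1,h_1)$ such that, with $\kappa=\kappa_P$,
$$
V(z_1,h_1)\le s_0+\sigma,\qquad h_1>P(z_1)+\kappa R^2/2 .
$$
We set $T=A(V-s_0)$, $B=[z_1-2R,z_1+2R]$ and $\mu=1/768$.

The following lemma provides many points from which a move of length $w$ lowers $T$ by only $O(w^2)$. It is a discrete form of the contact set argument behind the parabolic Aleksandrov-Bakelman-Pucci estimate, see \cite{T}.

\begin{lem}\label{contact}
There is a finite union of rectangles $E\subset B\times(0,R^2]$, of area at least $\mu R^3$, such that for each $(y,u)\in E$ there is $x=(z,h)$, with $|z|<1/10$ and $|h|<3$, which satisfies $|z-y|\le r/2$, $T(x)<u+r^2$ and
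$$
T(x[w])>u-41w^2\qquad\text{whenever }r\le|w|\le1/2\text{ and }41w^2<u .
$$
\end{lem}

\begin{proof}
Consider the numbers $c\in z_1+6r\Z$ with $|c-z_1|\le R/2$. There are at least $R/(12r)$ of them. Put $P_c(z)=P(z)+\kappa(z-c)^2$. For $0\le j\le n$, let $m_j=m_j(c)$ be the least $m\ge0$ such that $P_c+\kappa m$ covers $s_0+j\sigma/n$, that is, lies above $\{T\le jr^2\}$. Then $m_0=0$ and $m_n\ge nr^2/4$. As $P_c$ has leading coefficient $2\kappa$, \eqref{hyp} gives $m_j\le m_{j-1}+8r^2$.

Call $(c,j)$ a \emph{record} if $j\ge1$ and $m_j-m_i>(j-i)r^2/8$ for all $0\le i<j$. The running maximum of $m_j-jr^2/8$ grows from $0$ to at least $nr^2/8$. It grows only at records, and then by at most $8r^2$. So each $c$ gives at least $n/64$ records.

For a record $(c,j)$, put $q=P_c+\kappa m_j$ and choose $x=(z,h)$ with $T(x)\le jr^2$ and $h>q(z)-\kappa r^2/8$. This point lies above $P_c+\kappa m_{j-1}$. Hence $T(x)>(j-1)r^2$, and $\kappa(z-c)^2<h-P(z)\le\kappa R^2$, so that $|z-z_1|<3R/2$. For $|w|\le1/2$, the point $x[-w]$ lies on or below $q$. Therefore
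\begin{equation}\label{star}
\ell_x(z+w)=2h-\ell_x(z-w)\ge q(z+w)-\kappa(4w^2+r^2).
\end{equation}
Let $E$ be the union, over all records, of the rectangles
$$[z-r/2,z+r/2]\times((j-1)r^2,jr^2].$$

These rectangles are disjoint. Indeed, let $(\tilde c,j)$ be a record with associated $\tilde q$ and $\tilde x$, and assume $|z-\tilde z|\le r$. On $[z-r,z+r]$ we have $\ell_x\le\tilde q$ and $\ell_{\tilde x}\le q$, so \eqref{star} gives $-17\kappa r^2\le q-\tilde q\le5\kappa r^2$. But $q-\tilde q$ is affine with slope $2\kappa(\tilde c-c)$. So $|c-\tilde c|<6r$, that is, $c=\tilde c$. The area of $E$ is thus at least $\frac R{12r}\cdot\frac n{64}\cdot r^3=\mu R^3$.

Let $(y,u)$ be in the rectangle of the record $(c,j)$, let $w$ be as in the statement, and put $i=\lceil(u-41w^2)/r^2\rceil\ge1$. Then $(j-i)r^2>40w^2\ge8(4w^2+r^2)$. By \eqref{star} and the definition of a record, $x[w]$ lies strictly above $P_c+\kappa m_i$. Hence $T(x[w])>ir^2\ge u-41w^2$.
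\end{proof}

At each scale, either chains can often go back and forth, or $E$ has many holes. Both possibilities are limited, and this gives the main estimate.

\begin{lem}\label{key}
Under \eqref{hyp}, the sum of the $b_k$ such that $r^2/2<\rho_k^2\le R^2/2$ is at most $C/\sqrt A$, where $C$ is an absolute constant.
\end{lem}

\begin{proof}
Put $\beta_k=\sqrt A\,b_k$. We must bound $\sum\beta_k$ over the given range, in which $\beta_k\le\sqrt2$ by Lemma \ref{G}. Let $\omega>0$ be a small absolute constant, and put
$$
\theta_k=\beta_k\rho_k^2,\qquad w_k=\omega\beta_k\rho_k\le\rho_k/2 .
$$
The number of indices with $\rho_k>\omega R$ is bounded. Those with $w_k<r$ contribute at most $\sum r/(\omega\rho_k)\le3/\omega$. We discard both kinds, and assume that $\rho_k\le\omega R$ and $w_k\ge r$.

\smallskip\noindent
\textbf{Windows.} Fix $k$, and omit it from the notation. Cover $B$ by consecutive intervals $I$ of length $\rho$, of total length at most $5R$. A \emph{window} is a product $I\times J$, where $J=(l\theta,(l+1)\theta]\subset(0,R^2]$ and $l$ is an integer. It is \emph{open} if there are two chains, along which $T$ stays in $J$, whose abscissas go from one end of $I$ to the other, one in each direction. Otherwise it is \emph{blocked}.

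\smallskip\noindent
\emph{Claim.} If $I\times J$ is blocked, then for all $u\in J$ outside an exceptional set of measure at most $1314\,\omega\theta$, the section $E^u=\{y;\,(y,u)\in E\}$ misses an open interval of length $w$ contained in $I+[-2w,2w]$.

\smallskip
Write $I=[a,a+\rho]$. By symmetry, assume that the crossing from left to right is impossible. Let $\mathcal R$ be the set of ends of chains which start at a point with $z\le a$ and $T\le\max J$. For $u\in J$, let $\zeta(u)$ be the supremum of $a$ and of the abscissas of the points of $\mathcal R\cap\{T\ge u\}$. The function $\zeta$ is non increasing. It takes its values in $I$, since chains can be subdivided.

Every point $x$ with abscissa $z<\zeta(u)$ and $T(x)<u$ belongs to $\mathcal R$. This is clear if $z\le a$. Otherwise subdivision gives a point of $\mathcal R\cap\{T\ge u\}$ with abscissa $z$, and from there one moves down to $x$.

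Call $u$ \emph{good} if $u+w^2$ and $u-656w^2$ belong to $J$ and
$$
\zeta(u-656w^2)-\zeta(u+w^2)\le w .
$$
The integral of the left side over its domain is at most $657w^2\rho$. So the $u\in J$ which are not good form a set of measure at most $657w^2+657w\rho\le1314\,\omega\theta$.

Let $u$ be good and $\zeta_0=\zeta(u+w^2)$. Suppose that $E^u$ meets $(\zeta_0-2w,\zeta_0-w)$. Since $r\le w$, the corresponding point $x$ of Lemma \ref{contact} has abscissa less than $\zeta_0$ and $T(x)<u+w^2$. So $x\in\mathcal R$, and hence $x[4w]\in\mathcal R$. But $x[4w]$ has abscissa greater than $\zeta_0+w$, and $T(x[4w])>u-656w^2$. This contradicts the goodness of $u$ and proves the claim.

\smallskip
Let $E_k$ be the set of points of $E$ lying in a blocked window at a non exceptional height. The part of $E$ which lies in no window, or at an exceptional height of a blocked window, has area at most $5R\theta_k+6570\,\omega R^3$. For $\omega$ small, this is at most $\mu R^3/3$. So each $k$ is of one of two kinds: either the open windows contain a part of $E$ of area at least $\mu R^3/3$, or $E_k$ has area at least $\mu R^3/3$.

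\smallskip\noindent
\textbf{Indices of the first kind.} For $y\in B$, let $d_k(y)$ be the oscillation of $\nu_k$ on the set of points with abscissa $y$ and $0<T\le R^2$, with $d_k(y)=0$ if this set is empty. All the $\nu_k$ are non decreasing in $h$, so
\begin{equation}\label{budget}
\sum_k\beta_k^2\rho_k^2\,d_k(y)\le R^2 .
\end{equation}
Let $p_k(y)$ be the number of open windows above an interval $I$ containing $y$. Cross these windows in decreasing order of $T$, in alternating directions, and join the crossings by vertical moves. The first and the last crossing both visit the abscissa $y$, and each crossing in between is a $\rho_k$-fluctuation. Hence $d_k(y)\ge p_k(y)-2$. For $k$ of the first kind and $\omega$ small, it follows that
$$
\int_Bd_k(y)\,dy\ge\frac{\mu R^3}{3\theta_k}-8R\ge\frac{\mu R^3}{6\beta_k\rho_k^2}.
$$
Integrating \eqref{budget} over $B$, we find that these indices contribute at most $24/\mu$ to $\sum\beta_k$.

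\smallskip\noindent
\textbf{Indices of the second kind.} Call \emph{gaps} at height $u$ the components of $[z_1-3R,z_1+3R]\setminus E^u$. Let $g(w)$ be the integral over $u\in(0,R^2]$ of the number of gaps of length at least $w$. Then $g$ is non increasing and $\int_0^\infty g(w)\,dw\le6R^3$.

By the claim, each point of $E_k$ lies outside, and within distance $2\rho_k$ of, a gap of length at least $w_k$ at the same height. So $\mu R^3/3\le4\rho_k\,g(w_k)$ for $k$ of the second kind. Summing over these $k$ only, we have for every $w>0$
$$
\sum_{k;\,w_k\ge w}\frac1{\rho_k}\le\frac{24\,g(w)}{\mu R^3},
$$
because a sum of distinct powers of $2$ is at most twice its largest term. Integration in $w$ gives $\omega\sum\beta_k\le144/\mu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{plane}]
Put $\sigma_i=2^{1-i}S$ and $A_i=G(\sigma_i)/\sigma_i$. By Lemma \ref{G}, we have $A_i\le A_{i+1}\le2A_i$, $A_0\ge1/(800S)$ and $\rho_5^2\le G(\sigma_0)/2$, and there is $i_*$ with $G(\sigma_{i_*})/2<\rho_K^2$.

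Start from $i_0=0$. As long as $i_l<i_*$, let $i_{l+1}$ be the first $i>i_l$ such that $A_i\ge2A_{i_l}$ or $i=i_*$. Then $A_{i_l}\ge2^lA_0$ and $A_{i_{l+1}}\le4A_{i_l}$. So \eqref{hyp} holds with $\sigma=\sigma_{i_l}$ and $n=2^{i_{l+1}-i_l}$. Since $G(\sigma)/n\le G(\sigma/n)$, Lemma \ref{key} shows that the sum of the $b_k$ with
$$G(\sigma_{i_{l+1}})/2<\rho_k^2\le G(\sigma_{i_l})/2$$
is at most $C2^{-l/2}\sqrt{800S}$. These ranges cover $\{5,\dots,K\}$. Therefore $S\le4C\sqrt{800S}$, which bounds $S$ independently of $K$.
\end{proof}

\section{Lower bounds in high dimension.}

In high dimension, a single scale is enough to produce many fluctuations.

\begin{prop}\label{high}
Let $m\ge2$. If all chains in $Q_m$ satisfy $N_{1/2}\le N$, then $N\ge(m-1)^{1/4}/(44\pi)$.
\end{prop}

\begin{proof}
Let $\nu(x)$ be the largest number of $\frac12$-fluctuations of a chain starting at $x$. From a point of height $h$ one can move to every point of height at most $h-2$. Using two moves, we get $\nu(z,h)>\nu(z',h')$ whenever $h\ge h'+4$.

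Put $D_i=\{\nu\le i\}$, $i_0=\nu(0,0)$ and $i_1=\nu(0,6)$. Let $\mathcal D$ be the family of sets $D$ which are stable under moves and satisfy $D_{i_0}\subset D\subset D_{i_1}$. For $D\in\mathcal D$, the function $u_D=\sup_{x\in D}\ell_x$ is convex and $1$-Lipschitz on $\R^m$. For $|z|\le1$, stability gives
$$
u_D(z)=\sup\{h;\,(z,h)\in D\}\in[-1,10].
$$
On the unit ball we thus have $u_{D\cap D'}=\min\{u_D,u_{D'}\}$, as well as $u_{D_{i_0}}\le4$ and $u_{D_{i_1}}\ge5$.

Consider the Moreau envelopes
$$v_D(z)=\min_y\bigl(u_D(y)+10|z-y|^2\bigr).$$
They are convex and $1$-Lipschitz, and have $20$-Lipschitz gradients. The minimum is attained within distance $1/10$ of $z$. Fix $z$ with $|z|\le1/2$, and suppose that $v_D(z)\le v_{D'}(z)$. Then $v_{D\cap D'}$ touches $v_D$ from below at $z$, so for all $y$,
$$
v_D(z)+\nabla v_D(z)\cdot y\le v_{D\cap D'}(z+y)\le v_{D'}(z)+\nabla v_{D'}(z)\cdot y+10|y|^2 .
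$$
Optimizing in $y$, as in Glaeser's inequality \cite{G}, we obtain
$$
|\nabla v_D(z)-\nabla v_{D'}(z)|^2\le40\,|v_D(z)-v_{D'}(z)|.
$$
Put $\eta=(m-1)^{-1/4}$. As $v_D(z)\in[-1,10]$, the set $\{\nabla v_D(z);\,D\in\mathcal D\}$ contains an $\eta$-net with at most $441/\eta^2$ elements.

We now use the rotation argument of Maurey and Pisier \cite{P}. Let $(e_1,e_2)$ be a uniformly distributed orthonormal pair, and put $z(\theta)=\frac12(e_1\cos\theta+e_2\sin\theta)$. Given $z(\theta)$, the vector $z'(\theta)$ is uniform on the sphere of radius $1/2$ in $z(\theta)^\perp$. Bounding the maximum over the net by the square root of the sum of squares, we get
$$
\E\sup_{D\in\mathcal D}|\nabla v_D(z(\theta))\cdot z'(\theta)|\le\eta+\frac{21}{\eta\sqrt{m-1}}=22\eta .
$$
Integrating over $[0,\pi]$, we find a point $a$ with $|a|=1/2$ such that
\begin{equation}\label{flat}
|v_D(a)-v_D(-a)|\le22\pi\eta\qquad\text{for all }D\in\mathcal D .
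\end{equation}

Since $i_1-i_0\le N$, there is $i\in(i_0,i_1]$ with $v_{D_i}(a)-v_{D_{i-1}}(a)\ge1/N$. Let $D\in\mathcal D$ be the union of $D_{i-1}$ and of all chains which start in $D_i\cap\{|z-a|\le1/10\}$. Over the ball $|z-a|\le1/10$, the set $D$ coincides with $D_i$. Over the ball $|z+a|\le1/10$, it coincides with $D_{i-1}$, because a chain going from the first ball to the second lowers $\nu$. Thus $v_D(a)=v_{D_i}(a)$ and $v_D(-a)=v_{D_{i-1}}(-a)$. Applying \eqref{flat} to $D$ and to $D_{i-1}$ gives $1/N\le44\pi\eta$.
\end{proof}

\section{Proof of Theorem \ref{sharp}.}

\begin{proof}
We first show that there are an open ball in $U$ and $C>0$ such that $\psi(\delta)N_\delta\le C$ for all $\delta$ and all finite $t$-sequences in this ball. Suppose not. We choose inductively nested open balls $U_i\subset U$, with radii tending to $0$, and a finite $t$-sequence in each $U_i$ such that $\sup_\delta\psi(\delta)N_\delta\ge i$. If $x$ is the last term of this sequence, we take $U_{i+1}$ inside $\{y\in U_i;\,\langle t(x),y-x\rangle\le0\}$. The concatenation of these sequences is a convergent $t$-sequence which contradicts the hypothesis. So we may assume that the uniform bound holds on $U=B(x_0,4r)$.

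Next we find a ball on which the functionals $t(y)$ are uniformly positive on one vector. Let $\nu(x)$ be the largest number of $r$-fluctuations of a $t$-sequence starting at $x$. This function is bounded. Let $i$ be the largest integer such that $\{\nu\ge i\}$ is dense in some ball $B(b,2r_1)\subset B(x_0,r)$. This ball contains a point $x$ with $\nu(x)\le i$. The set
$$\{y\in U;\ \langle t(x),y-x\rangle\le0,\ \|y-x\|\ge r\}$$
contains a ball $B(y_0,r_2)$ with $r_2\le r_1$, on which $\nu<i$. For $y$ in this ball, we have $\langle t(y),y'-y\rangle>0$ whenever $\nu(y')\ge i$. So $t(y)\ne0$, and by density $\langle t(y),b-y\rangle\ge2r_1\|t(y)\|$. With $e=b-y_0$, this gives $\langle t(y),e\rangle\ge r_1\|t(y)\|$. Multiplying each $t(y)$ by a positive number, we may assume that
$$\langle t(y),e\rangle=1\quad\text{and}\quad\|t(y)\|\le1/r_1\qquad\text{on }B(y_0,r_2).$$

Let $Y$ be a closed linear hyperplane of $F$ which does not contain $e$. Let $J:\R^m\to Y$ be a linear map with $|z|\le\|Jz\|\le2|z|$. Such a map exists for $m=1$. If $F$ is infinite dimensional, it exists for every $m$, by Dvoretzky's theorem \cite{D}. For a small $\beta>0$, independent of $m$, the map
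$$
\Phi(z,h)=y_0+\beta\bigl(he+\tfrac{r_1}2Jz\bigr)
$$
sends $Q_m$ into $B(y_0,r_2)$. Since the projection onto $Y$ along $e$ is bounded, there is $\gamma>0$, independent of $m$, such that
$$\|\Phi(z,h)-\Phi(z',h')\|\ge\gamma|z-z'| .$$
Put $\tau(x)=-\frac{r_1}2J^*t(\Phi(x))$. Then $|\tau|\le1$, and $\Phi$ sends chains to $t$-sequences. Hence every chain in $Q_m$ satisfies
$$N_\delta\le C/\psi(\gamma\delta)\qquad(\delta>0).$$
By Proposition \ref{high}, this is impossible for large $m$, so $F$ is finite dimensional. For $m=1$, Proposition \ref{plane} gives $\sum_k4^k\psi(\gamma2^{-k})<\infty$, which is \eqref{test}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} M. Beiglb\"ock and M. Nutz, \emph{Martingale inequalities and deterministic counterparts}, arXiv:1401.4698.

\bibitem{BT} B. Bercu and A. Touati, \emph{Exponential inequalities for self-normalized martingales with applications}, Ann. Appl. Probab. 18 (2008), 1848--1869.

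\bibitem{DM} R. Deville and \'O. Madiedo, \emph{A characterization of the Radon-Nikodym property}, arXiv:1303.1721.

\bibitem{DeMa} R. Deville and \'E. Matheron, \emph{Infinite games, Banach space geometry and the eikonal equation}, Proc. London Math. Soc. 95 (2007), 49--68.

\bibitem{D} A. Dvoretzky, \emph{Some results on convex bodies and Banach spaces}, Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960), 123--160.

\bibitem{G} G. Glaeser, \emph{Racine carr\'ee d'une fonction diff\'erentiable}, Ann. Inst. Fourier 13 (1963), 203--210.

\bibitem{L} D. L\'epingle, \emph{La variation d'ordre $p$ des semi-martingales}, Z. Wahrsch. Verw. Gebiete 36 (1976), 295--316.

\bibitem{MZ} J. Mal\'y and M. Zelen\'y, \emph{A note on Buczolich's solution of the Weil gradient problem: a construction based on an infinite game}, Acta Math. Hungar. 113 (2006), 145--158.

\bibitem{P} G. Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Lecture Notes in Math. 1206, Springer, 1986, 167--241.

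\bibitem{AP} A. Proch\'azka, \emph{Winning tactics in a geometrical game}, Proc. Amer. Math. Soc. 137 (2009), 1051--1061.

\bibitem{T} K. Tso, \emph{On an Aleksandrov-Bakel'man type maximum principle for second-order parabolic equations}, Comm. Partial Differential Equations 10 (1985), 543--553.

\end{thebibliography}

\end{document}
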